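\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The fractal cylinder process: sharpness in high dimensions and behaviour at the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacant set of the fractal cylinder process is totally disconnected when the intensity exceeds a critical value $\lambda_c$. We prove that in all sufficiently high dimensions this transition is sharp: at every intensity below $\lambda_c$ the vacant set has an unbounded component. The proof uses no exploration of components. It plants a well spread random curve at a prescribed place and then shrinks its starting region step by step.

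In every dimension with $\lambda_c>0$ we also show that the transition is discontinuous, and that the vacant set contains H\"older curves up to and including the critical point. The best H\"older exponent is the reciprocal of the least Hausdorff dimension of a continuum in the set.
\end{abstract}

\section{Introduction and statement of results}

This paper concerns the connected components of the fractal cylinder process of Broman, Elias, Mussini and Tykesson \cite{BEMT}. The process is the scale invariant relative of the Poisson cylinder model, whose vacant set has a non-trivial percolation threshold for every $d\geq3$ \cite{TW,HST}. A basic question about such a threshold is whether it is sharp, meaning that its local and global definitions agree. This is classical for Bernoulli percolation \cite{AB,Men}, and it has been proved for Boolean models \cite{DRT} and for the vacant set of random interlacements \cite{DGRST}. We know of no such result for cylinders in $\R^d$. The obstacle is rigidity. A short piece of a cylinder determines all of it, so exploring a large component also reveals the configuration far from it. The known decoupling inequality \cite{AT} needs sprinkling and widely separated boxes.

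We describe the model briefly and give details in Section~\ref{sec:models}. Let $\nu_d$ be the isometry invariant measure on lines in $\R^d$. Take a Poisson process of pairs $(L,r)$ with intensity $\lambda\,\nu_d\times r^{-d}\id r$ on $0<r\leq1$, and remove from $\R^d$ the open cylinder with axis $L$ and radius $r$ for each pair. What remains is the vacant set $\V$. The connectivity threshold of \cite{BEMT} and the percolation threshold are
\begin{align*}
\lambda_c&:=\inf\{\lambda>0:\BP_\lambda(\V\text{ is totally disconnected})>0\},\\
\lambda_u&:=\inf\{\lambda>0:\BP_\lambda(\V\text{ has an unbounded component})=0\}.
\end{align*}
Clearly $\lambda_u\leq\lambda_c$. It is shown in \cite{BEMT} that $\lambda_c\leq d$, that $\lambda_c=0$ for $d=2$, and that $\lambda_c>0$ for $d\geq4$. Our main result is the following.

\begin{theorem}\label{thm:sharp}
If $\lambda_c>1$, then for every $\lambda<\lambda_c$ the set $\V$ almost surely has an unbounded connected component. The condition $\lambda_c>1$ holds in all sufficiently high dimensions, so in these dimensions $\lambda_u=\lambda_c$.
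\end{theorem}

\begin{remark}
For planar fractals with bounded generating sets the corresponding statement is proved in \cite{CCD,BC} using planar topology. Broman and Camia left the case $d\geq3$ open, even for bounded sets. Unbounded paths in high-dimensional fractal percolation were constructed in \cite{DGZ}.

Theorem~\ref{thm:sharp} does not cover every dimension. The number $1$ is the dimension of a line, and we do not know whether $\lambda_c>1$ for small $d$. The theorem also says nothing about unbounded components at $\lambda=\lambda_c$.
\end{remark}

The other two results hold in all dimensions. A \emph{continuum} is a compact connected set with more than one point.

\begin{theorem}\label{thm:critical}
If $\lambda>\lambda_c$, then $\V$ is almost surely totally disconnected. If $0<\lambda\leq\lambda_c$, then $\V$ almost surely contains a continuum. The probability that a continuum in $\V$ joins the spheres of radii $1$ and $2$ about the origin is bounded away from zero on $(0,\lambda_c]$.
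\end{theorem}

\begin{remark}
For bounded generating sets this is the main theorem of \cite{BC}. Its proof relies on distant boxes being independent at small scales. Here any two boxes are met by infinitely many common cylinders. We use three boxes instead, and a case of Finner's inequality \cite{Fin}.
\end{remark}

\begin{theorem}\label{thm:curves}
For $0<\lambda\leq\lambda_c$ there is a number $D=D(\lambda)\in[1,d-\lambda]$ such that, almost surely,
\begin{itemize}
\item[a)] $\V$ contains non-constant curves that are $\alpha$-H\"older for every $\alpha<1/D$;
\item[b)] every continuum in $\V$ has Hausdorff dimension at least $D$.
\end{itemize}
In particular, almost surely $\V$ either is totally disconnected or contains an arc.
\end{theorem}

\begin{remark}
Meester \cite{M} proved that connectivity implies path connectivity in planar fractal percolation, and \cite[Remark~1.4]{BEMT} asks whether the same is true for cylinders. Theorem~\ref{thm:curves} shows that continua and arcs exist for exactly the same intensities. We do not prove that every component is path connected. H\"older curves in the planar model were obtained in \cite{BCJM} by the method of \cite{ABu}. We instead compare lengths of shortest crossings with their quantiles, as is done for Liouville first passage percolation \cite{DDDF}.
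\end{remark}

The idea behind Theorem~\ref{thm:sharp} is as follows. Freeze the cylinders of radius at most $1$, and regard those with radius between $1$ and $n$ as noise. A long curve that survives the noise is a random curve in the frozen configuration. It is \emph{spread}: roughly, asking it to visit one more point, at distance $r$ from the earlier ones, costs a factor $r^{-\lambda_c}$. When $\lambda_c>1$, such a curve is unlikely to meet a given line. Now an event of probability $e^{-H}$ that survives the addition of many more than $H$ lines becomes likely after a small decrease of the intensity. We can therefore plant a spread curve so that it starts in a prescribed region, of size polynomial in $H$. Locating the curve inside that region costs only a power of $\log H$, and the argument can be repeated until the region has bounded size. Spread measures, and the device of conditioning on a maximal set to restore spreadness, come from \cite{ALWZ,FKNP}. The statement about adding lines is a Poisson form of an inequality of Talagrand \cite{Tal}.

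The paper is organised as follows. Section~\ref{sec:models} fixes notation. Section~\ref{sec:critical} proves a finite-size criterion and Theorem~\ref{thm:critical}. Section~\ref{sec:unbounded} constructs the unbounded component, and Section~\ref{sec:high} completes the proof of Theorem~\ref{thm:sharp} by showing that $\lambda_c\to\infty$ with $d$. Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}.

\section{Models and definitions}\label{sec:models}

\subsection{General notation}

The origin is $o$, and $B(x,r)$ is the closed Euclidean ball. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $d$, and they may change from line to line. The \emph{$\rho$-grid} is $(\rho/d)\Z^d$. Every point is within distance $\rho$ of it, and for $K\geq1$ a ball of radius $K\rho$ contains at most $CK^d$ of its points.

We use two standard facts about continua. Hausdorff limits of connected compact sets are connected. If a continuum $\Gamma$ has a point $x$ in a ball $B$ and a point outside the interior of $B$, then the component of $x$ in $\Gamma\cap B$ meets $\partial B$. In particular, a closed set is totally disconnected if and only if it contains no continuum.

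\subsection{Lines and cylinders}

Let $v_k$ be the volume of the unit ball in $\R^k$. With the normalisation of \cite{BEMT}, the $\nu_d$-measure of the lines that meet a set is the mean volume of its projection onto a uniformly random hyperplane, divided by $v_{d-1}$.

\begin{lemma}\label{lem:lines}
\begin{itemize}
\item[a)] The lines that meet $B(x,r)$ have measure $r^{d-1}$.
\item[b)] The lines that meet both $B(x,r)$ and $B(y,r)$ have measure at most $r^{d-1}(2r/|x-y|)^{d-1}$.
\item[c)] The lines within distance $r$ of a polygonal path of length $\ell$ have measure at most $r^{d-1}(1+\sqrt d\,\ell/r)$. For a segment the measure is at least $c\ell r^{d-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) is the normalisation. A line in b) makes an angle with $x-y$ whose sine is at most $s=2r/|x-y|$. The proportion of such directions is at most $s^{d-1}$, since the squared sine has a $\mathrm{Beta}(\frac{d-1}2,\frac12)$ law. For c), the $r$-neighbourhood of a polygonal path of length $\ell$ in $\R^{d-1}$ has volume at most $v_{d-1}r^{d-1}+v_{d-2}r^{d-2}\ell$, and $v_{d-2}\leq\sqrt d\,v_{d-1}$. For a segment this volume bound is an equality, and a positive proportion of projections preserve at least half of the length.
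\end{proof}

\subsection{The fractal cylinder model and its crossings}

Let $\mu=\nu_d\times r^{-d}\id r$, where now $r\in(0,\infty)$. Under $\BP_\lambda$ let $\omega$ be a Poisson process with intensity $\lambda\mu$. We identify $(L,r)$ with the cylinder $\{x:\dist(x,L)<r\}$. Let $\V_{a,b}$ be the complement of the union of the cylinders of $\omega$ with radius in $(a,b]$, so that $\V=\V_{0,1}$. These sets are closed, their law is isometry invariant, and disjoint ranges of radii give independent sets. Moreover $s\V_{a,b}$ has the law of $\V_{sa,sb}$. An event is \emph{decreasing} if it is preserved by removing cylinders.

We use the following results of \cite[Theorems~1.1 and~1.7, Lemma~2.3]{BEMT}. The set $\V$ is almost surely empty if $\lambda\geq d$, and has Hausdorff dimension $d-\lambda$ otherwise. Translation invariant events concerning $\V$ have probability $0$ or $1$.

A set \emph{crosses} $(x,\rho)$ if it has a point in $B(x,\rho)$ and a point at distance at least $2\rho$ from $x$. An \emph{$\eps$-chain} is a finite sequence of points with steps of length at most $\eps$. For $\rho\geq1$, let $X(x,\rho)$ be the least number of steps of a $1$-chain in $\V_{1,\rho}$ that crosses $(x,\rho)$, or $\infty$ if there is none.

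A shortest such chain starts in $B(x,\rho)$ and stays in $B(x,3\rho)$, and its non-consecutive points are more than $1$ apart. Hence $X(x,\rho)$ depends only on the cylinders with radius in $(1,\rho]$ whose axes meet $B(x,4\rho)$, and
\begin{equation}\label{eq:volume}
X(x,\rho)<\infty\quad\Longrightarrow\quad\rho\leq X(x,\rho)\leq C\rho^d.
\end{equation}
For $t\in(0,\infty]$ put $p(\rho,t):=\BP_\lambda(X(o,\rho)<t)$.

\begin{lemma}\label{lem:tail}
Let $\mathcal K$ be a family of compact sets that is compact in the Hausdorff metric. If $\V$ contains a member of $\mathcal K$ with positive probability, then the probability that it contains a member of $s\mathcal K$ tends to $1$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The events that $\V_{0,r}$ contains a member of $\mathcal K$ increase as $r\downarrow0$. Their union is not affected by the cylinders with radius above any fixed level, so it has probability $1$ by Kolmogorov's law. Rescale by $s=1/r$.
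\end{proof}

\section{The critical point}\label{sec:critical}

In this section we prove Theorem~\ref{thm:critical}. It follows from a finite-size criterion, which we state with a general length $t$ for use in Section~\ref{sec:curves}.

\begin{proposition}\label{prop:criterion}
Let $\lambda_0>0$. There are $\kappa\in(0,1)$ and a non-increasing function $\psi$ that decays faster than any power, both depending only on $d$ and $\lambda_0$, such that for all $\lambda\geq\lambda_0$, $\rho\geq1$, $s\geq1$ and $t\in(0,\infty]$,
\[
p(\rho,t)\leq\kappa\quad\Longrightarrow\quad p(s\rho,t)\leq\psi(s).
\]
\end{proposition}

We need two lemmas.

\begin{lemma}\label{lem:three}
Let $S_1,S_2,S_3$ be sets of cylinders with $S_1\cap S_2\cap S_3=\emptyset$, and let the event $A_i$ be determined by the restriction of $\omega$ to $S_i$. Then
$\BP(A_1\cap A_2\cap A_3)\leq\prod_i\BP(A_i)^{1/2}$.
\end{lemma}

\begin{proof}
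The restrictions $\omega_{ij}$ of $\omega$ to the sets $S_i\cap S_j$ are independent. Given these, the three events are independent, with conditional probabilities $f_1(\omega_{12},\omega_{13})$, $f_2(\omega_{12},\omega_{23})$ and $f_3(\omega_{13},\omega_{23})$. Apply Cauchy--Schwarz in $\omega_{12}$ and then in $(\omega_{13},\omega_{23})$. This gives $\BE[f_1f_2f_3]\leq\prod_i\BE[f_i^2]^{1/2}$, and $\BE[f_i^2]\leq\BP(A_i)$.
\end{proof}

\begin{lemma}\label{lem:step}
For $K\geq100$, $\rho\geq1$ and $t\in(0,\infty]$,
\[
p(K\rho,t)\leq CK^{3d}\big(p(\rho,t)^{1/2}+e^{-c\lambda K}\big)\,p(\rho,t).
\]
\end{lemma}

\begin{proof}
Call a point $y$ of the $\rho$-grid \emph{bad} if $X(y,\rho)<t$. Suppose that $X(o,K\rho)=m<t$, and let $z_0,\dots,z_m$ be a shortest chain. Choose grid points $y_i\in B(o,4K\rho)$ with $|y_i-z_i|\leq\rho$. Since $|z_m-z_0|\geq K\rho$, the part of the chain from $z_i$ to one of the two ends crosses $(y_i,\rho)$. So every $y_i$ is bad. Let $L_0$ be the line through $y_0$ and $y_m$. There are two cases.

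\emph{Some $y_i$ is at distance more than $80\rho$ from $L_0$.} Then no line meets all three balls of radius $4\rho$ about $y_0$, $y_m$ and $y_i$. Indeed, suppose a line met them at $x_0$, $x_m$ and $x_i=x_0+s(x_m-x_0)$. Then $|s|\leq(8K+8)/(K-10)\leq9$, and so
\[
|y_i-y_0-s(y_m-y_0)|\leq4\rho(1+|1-s|+|s|)\leq80\rho.
\]
By Lemma~\ref{lem:three}, three given points in such a position are all bad with probability at most $p(\rho,t)^{3/2}$.

\emph{Every $y_i$ is within distance $80\rho$ of $L_0$.} Projecting the chain onto $L_0$, we see that each point of the segment $[y_0,y_m]$ is within $82\rho$ of the chain. So no cylinder of $\omega$ with radius in $(83\rho,84\rho]$ has its axis within $\rho$ of this segment. For given $y_0$ and $y_m$, this has probability at most $e^{-c\lambda K}$ by Lemma~\ref{lem:lines}~c). It is independent of the event that $y_0$ is bad, which involves only radii up to $\rho$.

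A union bound over the grid points finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $M\geq1$. By Lemma~\ref{lem:step} we can choose first $K_M\geq100$ and then $\kappa_M\in(0,1)$ so that $p(\rho,t)\leq\kappa_M$ implies $p(K\rho,t)\leq K^{-M}p(\rho,t)$ for all $K\in[K_M,K_M^2]$. Every $s\geq K_M$ is a product of such numbers. Hence $p(\rho,t)\leq\kappa_M$ implies $p(s\rho,t)\leq s^{-M}$ for all $s\geq K_M$.

Take $\kappa=\kappa_1$ and $s_M=\max(K_1,1/\kappa_M)$. If $p(\rho,t)\leq\kappa$, then $p(s_M\rho,t)\leq\kappa_M$, and so $p(s\rho,t)\leq(s/s_M)^{-M}$ for $s\geq s_MK_M$. Let $\psi(s)$ be the infimum of $1$ and of those bounds that apply to $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Fix $\lambda_0>0$ and let $\lambda\geq\lambda_0$. Suppose first that
\begin{equation}\label{eq:sub}
p(\rho,\infty)<\kappa\quad\text{for some }\rho\geq1.
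\end{equation}
Then $p(\rho,\infty)\to0$ as $\rho\to\infty$. A continuum in $\V$ that crosses $(x,r)$, where $r\leq1$, contains a crossing $\eps$-chain, and this chain lies in $\V_{\eps,r}$. So such a continuum exists with probability at most $p(r/\eps,\infty)$, which tends to $0$ with $\eps$. Every continuum crosses some $(x,r)$ with $x$ and $r$ rational. Thus $\V$ is almost surely totally disconnected.

Suppose next that \eqref{eq:sub} fails. By scaling and the reverse Fatou lemma, with probability at least $\kappa$ there are arbitrarily small $\eps$ for which $\V_{\eps,1}$ contains an $\eps$-chain in $B(o,3)$ that crosses $(o,1)$. A Hausdorff limit of the interpolated chains is a continuum in $\V$ that crosses $(o,1)$. By Lemma~\ref{lem:tail}, $\V$ almost surely contains a continuum.

Condition \eqref{eq:sub} is preserved when $\lambda$ increases. It is also an open condition on $\lambda$, because $X(o,\rho)$ depends on a Poisson process of finite total intensity. Hence, among $\lambda>\lambda_0$, it holds exactly when $\lambda>\lambda_c$. As $\lambda_0$ is arbitrary, the first two claims follow. If $\lambda_c>0$, the choice $\lambda_0=\lambda_c/2$ gives
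\begin{equation}\label{eq:kappa}
\BP_{\lambda_c}(\V\text{ contains a continuum that crosses }(o,1))\geq\kappa,
\end{equation}
and the last claim follows by monotonicity.
\end{proof}

\section{The unbounded component}\label{sec:unbounded}

The aim of this section is to prove the first half of Theorem~\ref{thm:sharp}.

\begin{proposition}\label{prop:unbounded}
If $\lambda_c>1$ and $\lambda<\lambda_c$, then $\V$ almost surely has an unbounded component.
\end{proposition}

Throughout the section $\lambda_c>1$, so $d\geq3$, and $\kappa$ is as in \eqref{eq:kappa}. Put
\[
\beta_0=\min(\lambda_c,2),\qquad\beta=\frac{1+\beta_0}2,\qquad a=\frac{\beta-1}{2d}.
\]
Fix $\eps\in(0,1)$, $R\geq1$ and an integer $n$ that is large in terms of $R$. Constants may now depend on $d$, $\beta$ and $\kappa$, but never on $\eps$, $R$ or $n$.

We will use the following coupling estimate, which is proved in Appendix~\ref{app}.

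\begin{lemma}\label{lem:sprinkle}
Let $G$ and $G'$ be decreasing events that depend on the cylinders in a set of finite $\mu$-measure. Suppose that adding any $k$ or fewer cylinders of this set to a configuration in $G$ gives a configuration in $G'$. Then for $\lambda>0$ and $\delta\in(0,1)$,
\[
\BP_{(1-\delta)\lambda}(G')\geq1-\frac{2}{\delta k}\log\frac1{\BP_\lambda(G)}.
\]
\end{lemma}

\subsection{Capacity and spread curves}

For $z\in\Z^d$ let $E_z=\{(L,r):d<r\leq n,\ \dist(z,L)<r-d\}$. Each cylinder in $E_z$ covers $B(z,d)$. For finite $S,T\subset\Z^d$ write $E_T=\bigcup_{z\in T}E_z$ and define
\[
\capa(T\mid S)=\mu(E_T\setminus E_S),\qquad
\varphi_S(z)=\sum_{s\in S}|z-s|^{-\beta}.
\]

\begin{lemma}\label{lem:onepoint}
If $\emptyset\neq S\subset\Z^d\cap B(o,4n)$ and $z\in\Z^d\cap B(o,3n)$ is not in $S$, then
\[
e^{-\beta\capa(\{z\}\mid S)}\leq C\varphi_S(z).
\]
\end{lemma}

\begin{proof}
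Let $U=\sum_{s\in S}|z-s|^{-(d-1)}$ and $r_*=\frac18U^{-1/(d-1)}\leq n$. If $r_*>d$, then Lemma~\ref{lem:lines} gives
\[
\capa(\{z\}\mid S)\geq\int_d^{r_*}\big((r-d)^{d-1}-r^{d-1}(2r)^{d-1}U\big)r^{-d}\id r\geq\log r_*-C.
\]
If $r_*\leq d$, the last bound is trivial. Finally $U^{\beta/(d-1)}\leq\varphi_S(z)$, because $\beta\leq d-1$.
\end{proof}

A \emph{frame} is a triple $F=(S,\Omega,Y)$ of deterministic subsets of $\Z^d$, where $\emptyset\neq S\subset B(o,4n)$, $Y\subset\Omega\subset B(o,3n)$ and $S\cap\Omega=\emptyset$. Informally, $S$ records the points on which we have conditioned, $\Omega$ is where the curve may go, and $Y$ is where it starts. The \emph{load} of the frame is
\[
\Lambda(F)=\sum_{s\in S}\dist(s,\Omega)^{1-\beta}.
\]

\begin{lemma}\label{lem:load}
For every frame $F$ and every line $L$,
\[
\Big(\sum_{z\in\Omega}\varphi_S(z)^d\Big)^{1/d}\leq C\Lambda(F),\qquad
\sum_{z\in\Omega:\ \dist(z,L)\leq d+1}\varphi_S(z)\leq C\Lambda(F).
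\]
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to treat $S=\{s\}$. For $u\geq1$, the ball $B(s,u)$ contains at most $Cu^d$ lattice points, and at most $Cu$ of them are within $d+1$ of $L$. Sum over dyadic values $u\geq\dist(s,\Omega)$, using $\beta>1$.
\end{proof}

For $t\in[0,\beta_0-\beta]$ define the weight
\[
w_t(T\mid S)=\exp\big(t|T|-(\beta_0-t)\capa(T\mid S)\big).
\]
If $T$ and $S'$ are disjoint, then
\begin{equation}\label{eq:mult}
w_t(S'\cup T\mid S)=w_t(S'\mid S)\,w_t(T\mid S\cup S').
\end{equation}
The \emph{trace} of a curve $\gamma$ is $\tr\gamma=\{z\in\Z^d:\gamma\text{ meets }B(z,d)\}$. Let $G(F;t,\ell,K)$ be the event that there is a probability measure $Q$ on finitely many curves in $\V_{\eps,1}$ such that
\begin{itemize}
\item each curve has diameter at least $\ell$, and its trace lies in $\Omega$ and meets $Y$;
\item $Q(T\subset\tr\gamma)\leq K\,w_t(T\mid S)$ for all $T\subset\Omega$.
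\end{itemize}
This event is decreasing, and it depends only on the finitely many cylinders with radius in $(\eps,1]$ that meet $B(o,4n)$. It is measurable, since whether a given trace is realised is a semialgebraic condition on these cylinders.

We call a triple $(\lambda,t,N)$ \emph{admissible} if there is a frame $F$ with
\[
|Y|\leq N,\qquad\Lambda(F)\leq N^{-a},\qquad
\BP_\lambda\big(G(F;t,RN^{1/(2d)},N)\big)\geq\kappa/2.
\]

\begin{lemma}\label{lem:start}
The triple $(\lambda_c,0,(7n)^d)$ is admissible.
\end{lemma}

\begin{proof}
Let $N=(7n)^d$, $S=\{(4n,0,\dots,0)\}$ and $\Omega=Y=\Z^d\cap B(o,3n)$. For large $n$ we have $|Y|\leq N$, $\Lambda(F)\leq n^{1-\beta}\leq N^{-a}$, $n\geq RN^{1/(2d)}$ and $N\geq2/\kappa$.

The set $\V_{\eps,n}\cap B(o,2n)$ is semialgebraic, so its components are path connected. By \eqref{eq:kappa} and scaling, it contains a curve that crosses $(o,n)$ with probability at least $\kappa$. When it does, select the trace of one such curve by a fixed rule.

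Now $\V_{\eps,n}=\V_{\eps,1}\cap\V_{1,n}$, and the two sets are independent. With probability at least $\kappa/2$, the set $\V_{\eps,1}$ is such that the conditional probability of a crossing is at least $\kappa/2$. Fix such a $\V_{\eps,1}$. Let $Q$ be the conditional law of the selected trace given that a crossing exists, and represent each trace by one crossing curve in $\V_{\eps,1}$. If the selected trace contains $T$, then $\omega$ has no point in $E_T$. Therefore
\[
Q(T\subset\tr\gamma)\leq\frac2\kappa e^{-\lambda_c\mu(E_T)}\leq N\,w_0(T\mid S).\qedhere
\]
\end{proof}

\subsection{Shrinking the starting region}

The next proposition is the main step. Given $N$, put
\[
\delta=\frac1{\log N},\qquad h=\lceil(\log N)^3\rceil,\qquad A=\frac6{\beta-1},\qquad N'=h^{Ad+2}.
\]

\begin{proposition}\label{prop:descent}
There is a constant $N_*$ with the following property. If $(\lambda,t,N)$ is admissible, $N\geq N_*$ and $t+\delta\leq\beta_0-\beta$, then $((1-\delta)\lambda,\,t+\delta,\,N')$ is admissible.
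\end{proposition}

\begin{proof}
All estimates below hold once $N$ is large enough. Let $F=(S,\Omega,Y)$ be a frame for $(\lambda,t,N)$, and write
\[
t'=t+\delta,\qquad\ell=RN^{1/(2d)},\qquad\ell'=R(N')^{1/(2d)},\qquad\rho=h^A.
\]
In the first two steps we fix a configuration in $G(F;t,\ell,N)$ and a corresponding measure $Q$.

\medskip\noindent\emph{Step 1: conditioning on a maximal set.}
Choose a non-empty $S'\subset\Omega$ that maximises
\[
M(S')=\frac{Q(S'\subset\tr\gamma)}{w_{t'}(S'\mid S)}.
\]
Some $y\in Y$ belongs to the trace with probability at least $1/N$, and $w_{t'}(\{y\}\mid S)\leq e$. On the other hand, $Q(S'\subset\tr\gamma)\leq Nw_t(S'\mid S)$. Hence
\[
\frac1{eN}\leq M(S')\leq N\exp\big(-\delta|S'|-\delta\capa(S'\mid S)\big),
\]
and so
\begin{equation}\label{eq:small}
|S'|+\capa(S'\mid S)\leq h.
\end{equation}
Let $Q'=Q(\,\cdot\mid S'\subset\tr\gamma)$. By maximality and \eqref{eq:mult},
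\begin{equation}\label{eq:respread}
Q'(T\subset\tr\gamma)\leq w_{t'}(T\mid S\cup S')\qquad\text{for all }T\subset\Omega\setminus S'.
\end{equation}

There are few possibilities for $S'$. By \eqref{eq:small} and Lemma~\ref{lem:onepoint}, every $z\in S'$ satisfies $\varphi_S(z)\geq ce^{-\beta h}$. By Lemma~\ref{lem:load} and $\Lambda(F)\leq1$, at most $e^{3dh}$ points of $\Omega$ satisfy this inequality. Thus $S'$ belongs to a deterministic family $\mathcal S$ of at most $e^{3dh^2}$ sets, each with at most $h$ elements.

\medskip\noindent\emph{Step 2: moving away from the new points.}
For $S'\in\mathcal S$ define the frame $F'=(S\cup S',\Omega',Y')$ by
\[
\Omega'=\{z\in\Omega:\dist(z,S')\geq\rho\},\qquad Y'=\{z\in\Omega':\dist(z,S')\leq3\rho\}.
\]
Then $|Y'|\leq h(7\rho)^d\leq N'$. Since $h\rho^{1-\beta}=h^{-5}$ and $a(Ad+2)\leq4$, we also have
\begin{equation}\label{eq:newload}
\Lambda(F')\leq N^{-a}+h^{-5}\leq h^{-4}\leq(N')^{-a}.
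\end{equation}

A curve in the support of $Q'$ comes within distance $d$ of $S'$. It also has a point at distance at least $\ell/(3h)$ from $S'$. Otherwise it would be a connected set covered by at most $h$ balls of that radius, and its diameter would be less than $\ell$. As $\ell/(3h)\geq2\rho+\ell'$, the curve has a subcurve of diameter at least $\ell'$ that starts at distance $2\rho$ from $S'$ and never comes closer. The trace of the subcurve lies in $\Omega'$ and meets $Y'$.

Passing to subcurves can only shrink traces, so \eqref{eq:respread} still holds. The configuration therefore belongs to $G(F';t',\ell',1)$. By a union bound there is one deterministic $S'\in\mathcal S$, fixed from now on, for which
\begin{equation}\label{eq:rare}
\BP_\lambda\big(G(F';t',\ell',1)\big)\geq\tfrac\kappa2e^{-3dh^2}\geq e^{-4dh^2}.
\end{equation}

\medskip\noindent\emph{Step 3: making the event likely.}
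Take any configuration in $G(F';t',\ell',1)$, with measure $Q''$. For $z\in\Omega'$, Lemma~\ref{lem:onepoint} gives
\[
Q''(z\in\tr\gamma)\leq w_{t'}(\{z\}\mid S\cup S')\leq C\varphi_{S\cup S'}(z).
\]
If $\gamma$ meets a cylinder of radius at most $1$, then its trace has a point within $d+1$ of the axis. By Lemma~\ref{lem:load} and \eqref{eq:newload}, this has $Q''$-probability at most $Ch^{-4}$, whichever the cylinder is.

So if we add any $h^3$ or fewer such cylinders, $\gamma$ avoids them all with probability at least $1/2$. Conditioning $Q''$ on this shows that the new configuration lies in $G(F';t',\ell',2)\subset G(F';t',\ell',N')$. Lemma~\ref{lem:sprinkle} and \eqref{eq:rare} now give
\[
\BP_{(1-\delta)\lambda}\big(G(F';t',\ell',N')\big)\geq1-\frac{8dh^2}{\delta h^3}\geq\frac12\geq\frac\kappa2.
\]
Together with the bounds on $|Y'|$ and $\Lambda(F')$, this proves the proposition.
\end{proof}

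\begin{proof}[Proof of Proposition~\ref{prop:unbounded}]
Increase $N_*$ so that $N'\leq\sqrt N$ whenever $N\geq N_*$, and so that
\[
\frac2{\log N_*}\leq\min\Big(\beta_0-\beta,\ 1-\frac\lambda{\lambda_c}\Big).
\]
Then $N_*$ depends on $\lambda$, but not on $\eps$, $R$ or $n$. Start from Lemma~\ref{lem:start} and apply Proposition~\ref{prop:descent} for as long as $N\geq N_*$. Each application at least halves $\log N$, so the values of $\delta$ that are used sum to at most $2/\log N_*$. Hence $t$ never exceeds $\beta_0-\beta$, and the intensity never drops below $\lambda$.

We end with an admissible triple in which $1\leq N<N_*$. So, with $\BP_\lambda$-probability at least $\kappa/2$, the set $\V_{\eps,1}$ contains a curve of diameter at least $R$ that meets $B(y,d)$ for one of at most $N_*$ deterministic points $y$. For $R>2d$, translation invariance gives
\[
\BP_\lambda\big(\text{a continuum in }\V_{\eps,1}\text{ joins }B(o,d)\text{ to }\partial B(o,R/2)\big)\geq\frac\kappa{2N_*}.
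\]
These events decrease as $\eps\downarrow0$ and as $R\uparrow\infty$. By taking Hausdorff limits, we see that on their intersection some point of $B(o,d)$ lies in an unbounded component of $\V$. The existence of an unbounded component is translation invariant, so it has probability $1$.
\end{proof}

\section{High dimensions}\label{sec:high}

It remains to show that $\lambda_c>1$ for large $d$. In this section all constants are absolute.

\begin{proposition}\label{prop:high}
For all large $d$ we have $\lambda_c\geq c\,d^{1/6}$.
\end{proposition}

The exponent is what the proof gives, and we make no attempt to optimise it. We apply the second moment method to a random path, as in \cite{BPP}. A different hierarchical family of paths is used in \cite{DGZ}.

\subsection{A random curve}

Let $I=[-\frac12,\frac12]$, and let $g:I\to\R^2$ be a von Koch curve with
\begin{equation}\label{eq:koch}
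c|u-v|^{3/4}\leq|g(u)-g(v)|\leq C|u-v|^{3/4};
\end{equation}
see \cite{As}. Put $\tau_j=7^{-4j}$ and $s_j=7^{-3j}$ for $j\geq0$. Let $\xi_{j,i}$, $i\in\Z$, be independent and uniform on the unit sphere of $\R^{d-2}$. Let $f_j$ be the piecewise affine function with $f_j(i\tau_j)=\xi_{j,i}$, and define
\[
f=\sum_{j\geq0}s_jf_j,\qquad\gamma=(g,f):I\to\R^d.
\]
Since $|f_j(u)-f_j(v)|\leq2\min(1,|u-v|/\tau_j)$, the curve $\gamma$ also satisfies \eqref{eq:koch}. Let $\gamma'=(g,f')$ be an independent copy. For $u,v\in I$ we have
\[
|\gamma(u)-\gamma'(v)|\geq\max\big(c|u-v|^{3/4},\ |f(u)-f'(u)|-C|u-v|^{3/4}\big)\geq c|f(u)-f'(u)|.
\]

The \emph{cells} of level $j$ are the intervals $J_{j,i}=[(i-\frac12)\tau_j,(i+\frac12)\tau_j]$ contained in $I$. They form a tree with root $I$ in which each cell has $7^4$ children. A cell of level $j$ is a \emph{contact} if $|f-f'|\leq s_j/10$ at one of its points. The parent of a contact is a contact. By the last display, there is $c_1\in(0,1)$ such that
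\begin{equation}\label{eq:apart}
\dist(\gamma(J),\gamma'(I))\geq c_1s_j\quad\text{if the cell $J$ of level $j$ is not a contact.}
\end{equation}
Let $N$ be the number of contacts.

\begin{lemma}\label{lem:contacts}
For large $d$ we have $\BP(N\geq m)\leq e^{-dm/5}$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Let $F_j=\sum_{l\leq j}s_l(f_l-f'_l)$. It differs from $f-f'$ by at most $s_j/100$, and its Lipschitz constant is at most $5s_j/\tau_j$. So if $J_{j,i}$ is a contact, then $|F_j|\leq s_j/7$ at one of $101$ equally spaced points of $J_{j,i}$. Call this event $A_{j,i}$.

On $J_{j,i}$ the coefficient of $\xi_{j,i}$ in $F_j$ is at least $s_j/2$. Thus $A_{j,i}$ forces $\xi_{j,i}$ into one of $101$ balls of radius $2/7$, which are determined by $f'$, the levels below $j$, and $\xi_{j,i\pm1}$. By the bound on directions in the proof of Lemma~\ref{lem:lines}, the conditional probability of this is at most $101(4/7)^{d-3}\leq e^{-d/2}$.

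Given $m$ cells, keep at each level those whose index $i$ has the more common parity. The events for the kept cells of one level are conditionally independent, given $f'$, the lower levels and the variables of the other parity. Working from the finest level downwards, we find that all $m$ cells are contacts with probability at most $e^{-dm/4}$. Finally, at most $C^m$ subtrees with $m$ vertices contain the root.
\end{proof}

\subsection{The overlap of two curves}

Let $O$ be the $\mu$-measure of the cylinders of radius at most $1$ that meet both $\gamma$ and $\gamma'$.

\begin{lemma}\label{lem:overlap}
For $d\geq5$ we have $O\leq Cd^{5/6}(1+N)$.
\end{lemma}

\begin{proof}
Put $b=c_1/16$. Consider a cylinder of radius $r$ that meets $\gamma'$ and contains $\gamma(u)$. If $r\leq b$, let $j$ be maximal with $r\leq bs_j$, and consider nested cells of levels $0,\dots,j$ that contain $u$. The cylinder is of one of two types.

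\emph{Type 1: $r>b$, or the cell of level $j$ is a contact.} Let $J=I$ in the first case, and let $J$ be the contact in the second. Then $J$ has length at most $Cr^{4/3}$. Split it into at most $Cd^{4/3}$ intervals on each of which $\gamma$ moves by at most $r/d$. So $\gamma(J)$ is within $r/d$ of a polygonal path of length at most $Cd^{1/3}r$. By Lemma~\ref{lem:lines}~c) with radius $r(1+1/d)$, the possible axes have measure at most $Cd^{5/6}r^{d-1}$. For each $J$ the radius ranges over an interval whose endpoints have bounded ratio. This type therefore contributes at most $Cd^{5/6}(1+N)$.

\emph{Type 2: $r\leq b$ and the cell of level $j$ is not a contact.} Let $J$ be the first of the nested cells that is not a contact, and let $i\leq j$ be its level. Then $J$ is the root or a child of a contact, so there are at most $1+7^4N$ possibilities for it. Also $r\leq bs_i$.

Cover $\gamma(J)$ by at most $C(s_i/r)^{4/3}$ balls of radius $r$ centred on it, and let $x$ be one of the centres. By \eqref{eq:apart}, each point of $\gamma'$ is at distance between $\rho/2$ and $\rho$ from $x$, where $\rho=2^mc_1s_i$ for some $m\geq1$. By \eqref{eq:koch}, the part of $\gamma'$ corresponding to $\rho$ is covered by at most $C(\rho/r)^{4/3}$ balls of radius $r$ centred in that part. The axis meets the doubles of a ball of each kind. By Lemma~\ref{lem:lines}~b), the possible axes have measure at most
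\[
Cr^{d-1}\sum_{m\geq1}\Big(\frac\rho r\Big)^{8/3}\Big(\frac{16r}\rho\Big)^{d-1}
\leq Cr^{d-1}\sum_{m\geq1}\Big(\frac{2^{-m}r}{bs_i}\Big)^{d-4}\leq\frac{Cr^d}{bs_i}.
\]
Integrating against $r^{-d}\id r$ over $(0,bs_i]$ gives at most $C$ for each $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $Z_\eps$ be the average, over the law of $\gamma$, of
\[
\frac{\mathbf 1\{\gamma\subset\V_{\eps,1}\}}{\BP_\lambda(\gamma\subset\V_{\eps,1}\mid\gamma)}.
\]
Then $\BE[Z_\eps]=1$ and $\BE[Z_\eps^2]\leq\BE[e^{\lambda O}]$. By Lemmas~\ref{lem:contacts} and~\ref{lem:overlap}, the last expectation is finite when $\lambda\leq cd^{1/6}$. So $\BP_\lambda(Z_\eps>0)$ is bounded below uniformly in $\eps$. All the curves lie in a fixed ball and have diameter at least $c$. Letting $\eps\to0$, we find a continuum in $\V$ with positive probability. Hence $\lambda\leq\lambda_c$ by Theorem~\ref{thm:critical}.
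\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Combine Propositions~\ref{prop:unbounded} and~\ref{prop:high}.
\end{proof}

\section{Curves in $\V$}\label{sec:curves}

We now prove Theorem~\ref{thm:curves}. Fix $0<\lambda\leq\lambda_c$, and take $\kappa$ and $\psi$ from Proposition~\ref{prop:criterion} with $\lambda_0=\lambda$. Condition \eqref{eq:sub} fails, so the quantiles
\[
m_n=\min\{t\in\mathbb N:\BP_\lambda(X(o,2^n)\leq t)\geq\kappa\}
\]
are finite. By \eqref{eq:volume}, the number $D:=\liminf_n n^{-1}\log_2m_n$ lies in $[1,d]$. Since $p(2^n,m_n)<\kappa$, Proposition~\ref{prop:criterion} gives
\begin{equation}\label{eq:lowertail}
p(2^{n+i},m_n)\leq\psi(2^i)\qquad\text{for all }n,i\geq0.
\end{equation}

\begin{proposition}\label{prop:holder}
There are numbers $\tau_s=2^{-Ds+o(s)}$, $s\geq0$, such that with probability at least $\kappa/2$ the set $\V$ contains a curve $\gamma:[0,1]\to B(o,3)$ that crosses $(o,1)$ and satisfies $|\gamma(u)-\gamma(v)|\leq3\cdot2^{-s}$ whenever $|u-v|<\tau_s$.
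\end{proposition}

\begin{proof}
Let $\phi(n)=\log_2m_n-Dn$, which is $o(n)$ along a subsequence. Choose a concave increasing function $g$ with $g(0)=0$ and $g(n)=o(n)$, such that $\phi-g\to-\infty$ along this subsequence. Then $\phi-g$ attains a running minimum at infinitely many $n$. For such $n$ and $0\leq i\leq n$ we have $\phi(n)-\phi(n-i)\leq g(n)-g(n-i)\leq g(i)$, that is,
\begin{equation}\label{eq:record}
m_{n-i}\geq m_n2^{-Di-g(i)}.
\end{equation}

Since $\psi$ decays faster than any power, we can choose integers $i(s)=o(s)$ for which $\sum_s2^{ds}\psi(2^{i(s)})$ is as small as we wish. Put $k(s)=s+i(s)$ and $\tau_s=2^{-Dk(s)-g(k(s))}$. By \eqref{eq:lowertail} and a union bound, the following two statements hold together with probability at least $\kappa/2$:
\begin{itemize}
\item $X(o,2^n)\leq m_n$;
\item $X(y,2^{n-s})\geq m_{n-k(s)}$ for each $s$ with $k(s)\leq n$ and each point $y\in B(o,2^{n+2})$ of the $2^{n-s}$-grid.
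\end{itemize}

On this event take a shortest crossing chain, and repeat its last point so that it has exactly $m_n$ steps. A piece of the chain whose endpoints are at least $3\cdot2^{n-s}$ apart crosses $(y,2^{n-s})$ for one of these grid points. By \eqref{eq:record}, the piece has at least $m_n\tau_s$ steps.

Rescale space by $2^{-n}$ and interpolate linearly with time step $1/m_n$. We conclude that, with probability at least $\kappa/2$, there is a curve $\gamma_n$ that crosses $(o,1)$, stays within $2^{-n}$ of $\V_{2^{-n},1}$, and satisfies
\[
|\gamma_n(u)-\gamma_n(v)|\leq3\cdot2^{-s}+2^{1-n}\quad\text{whenever }|u-v|<\tau_s\text{ and }k(s)\leq n.
\]
By the reverse Fatou lemma, with probability at least $\kappa/2$ such curves exist for infinitely many $n$. The Arzel\`a--Ascoli theorem then provides $\gamma$.
\end{proof}

\begin{proposition}\label{prop:dimension}
Almost surely, every continuum in $\V$ has Hausdorff dimension at least $D$.
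\end{proposition}

\begin{proof}
Fix $\eta\in(0,\frac14)$. Apply \eqref{eq:lowertail} with $i=\lfloor\eta h/(2d)\rfloor$ and $n=h-i$. This shows that $p(2^h,2^{(D-\eta)h})$ decays faster than any exponential in $h$. Let
\[
n_l=\lfloor(1+\eta)^l\rfloor,\qquad r_l=2^{-n_l},\qquad h_l=n_{l+1}-n_l\sim\eta n_l.
\]
By scaling and Borel--Cantelli, the following holds almost surely for all large $l$. For each point $y\in B(o,l)$ of the $(r_l/16)$-grid, every $4r_{l+1}$-chain in $\V$ that crosses $(y,r_l/16)$ has at least $2^{(D-\eta)(h_l-6)}$ steps.

Let $\Gamma\subset\V$ be a continuum, let $l$ be large, and let $x\in\Gamma$. The component $\Gamma'$ of $x$ in $\Gamma\cap B(x,3r_l/16)$ crosses $(y,r_l/16)$ for some grid point $y$. Let $P$ be a maximal $r_{l+1}$-separated subset of $\Gamma'$. Since $\Gamma'$ is connected, it contains a crossing $4r_{l+1}$-chain with at most $|P|+1$ steps. Hence $|P|\geq2^{(D-2\eta)h_l}$. Call the points of $P$ the children of $x$.

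Iterating from one point of $\Gamma$ gives a tree of points and a limit set inside $\Gamma$. The descendants of a point of generation $l$ lie within $r_l/3$ of it. So the descendants of two distinct points of generation $l$ are at least $r_l/3$ apart. Split mass equally among children. Up to a constant factor, the descendants of a point of generation $l$ receive mass at most $r_l^{D-2\eta}$. A set of diameter $r\in[r_{l+1}/3,r_l/3)$ therefore has mass at most a constant times $r^{(D-2\eta)/(1+2\eta)}$. Apply the mass distribution principle and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
The curves in Proposition~\ref{prop:holder} are $\alpha$-H\"older for all $\alpha<1/D$, and their images form a compact family. So a) follows from Lemma~\ref{lem:tail}. Part b) is Proposition~\ref{prop:dimension}. Since $\V$ has dimension $d-\lambda$, we get $D\leq d-\lambda$. The last claim follows from a) and Theorem~\ref{thm:critical}, because the image of a non-constant curve contains an arc.
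\end{proof}

\appendix
\section{A coupling estimate}\label{app}

Lemma~\ref{lem:sprinkle} is a one-sided transport inequality; see \cite{GHP} for related inequalities on Poisson space. We give a direct proof by the standard construction of a conditioned Poisson process with adapted intensity (compare \cite{KL}).

\begin{proof}[Proof of Lemma~\ref{lem:sprinkle}]
Restrict $\mu$ to the given set of finite measure, and assume $\BP_\lambda(G)>0$. Give the points independent uniform arrival times in $[0,1]$, and let $\eta_u$ be the configuration at time $u$. Let $f_u(\eta)$ be the $\BP_\lambda$-probability that $\eta$, together with the points arriving after time $u$, belongs to $G$. Conditioned on $G$, the process $(\eta_u)$ is Markov and adds a point at $x$ at rate $\lambda q_u(x)\mu(\mathrm dx)$, where
\[
q_u(x)=\frac{f_u(\eta_{u-}+\delta_x)}{f_u(\eta_{u-})}.
\]
We have $q_u\leq1$ because $G$ is decreasing. Moreover $\partial_uf_u(\eta)=\lambda\int(f_u(\eta)-f_u(\eta+\delta_x))\,\mu(\mathrm dx)$. Along the conditioned process, $\log f_u(\eta_u)$ runs from $\log\BP_\lambda(G)$ to $0$. Dynkin's formula gives
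\[
\log\frac1{\BP_\lambda(G)}=\lambda\,\BE\int_0^1\!\!\int(q_u\log q_u-q_u+1)\id\mu\id u
\geq\frac\lambda2\,\BE\int_0^1\!\!\int(1-q_u)^2\id\mu\id u.
\]

Realise the conditioned process from a Poisson process of triples $(x,u,v)$ with intensity $\lambda\mu\times\mathrm du\times\mathrm dv$, where $u,v\in[0,1]$, by accepting a triple when $v\leq q_u(x)$. Let $\eta'\in G$ be the accepted configuration. The points with $v\leq1-\delta$ form a configuration $\eta$ with law $\BP_{(1-\delta)\lambda}$. The number $M$ of points of $\eta$ that are not accepted satisfies
\[
\BE[M]=\lambda\,\BE\int_0^1\!\!\int(1-\delta-q_u)_+\id\mu\id u
\leq\frac\lambda\delta\,\BE\int_0^1\!\!\int(1-q_u)^2\id\mu\id u\leq\frac2\delta\log\frac1{\BP_\lambda(G)}.
\]
If $M\leq k$, then $\eta\cup\eta'\in G'$, and so $\eta\in G'$. Markov's inequality completes the proof.
\end{proof}

\end{document}
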